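# Interference between histories in dephased quantum networks: a sharp threshold for recoil avoidance and its consequences for energy transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allegra, Giorda and Lloyd introduced a coherence measure $C$ based on decoherent histories. For the Fenna-Matthews-Olson (FMO) complex they observed numerically that dephasing removes the interference that sends an exciton back, while sparing the interference that carries it forward. We prove a form of this *quantum recoil avoiding effect* for every network with a real Hamiltonian and uniform Haken-Strobl dephasing. Let $\Gamma$ be the decay rate of the coherences and $\Omega$ the spectral width of the Hamiltonian. If $\Gamma\ge2\Omega$, interference strictly lowers the return probability and strictly increases delocalization, on average over the entry site. This holds for any number of sites, any number of projections and any time step, and the constant 2 is optimal. With traps, and with excitons entering in proportion to the local loss rates, every optimal dephasing rate obeys the sharp bound $\Gamma\le\Omega$, and forward and recoil interference balance exactly there. We also show that, for a fixed dephasing dynamics, $C$ can be computed with certified error at a cost polynomial in the number of projections.

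## I. Introduction

Interference can carry an excitation across a network, and it can also return it to its starting point. Noise weakens both effects. Does it weaken them equally? Is there a noise level beyond which only the useful one is left, and how does that level depend on the network?

Decoherent histories [1,2] make these questions precise. Allegra, Giorda and Lloyd (AGL) [3] defined an entropic measure $C$ of the coherence of a set of histories and split each site population into a weight and an interference term. In the Haken-Strobl model [4] of FMO, and of a trimer within it, they found that intermediate dephasing suppresses mainly the interference that opposes transport. Their evidence is numerical and concerns two Hamiltonians. It mostly uses $N=4$ projections, because the decoherence matrix of $d$ sites has $d^{2N}$ entries.

Related questions have been studied widely. For dephasing-assisted transport [5], optimal rates have been derived or estimated for small networks [6] and for chains, complete graphs and lattices [7]. For general networks there is the Goldilocks principle of converging time scales [8], and the optimum need not be unique [9]. Whether multi-time statistics are classical has been characterized through the generation and detection of coherence [10], which does not determine the sign of the interference. Liebert and Scholes [11] bound the effect of *initial* coherence, an effect that vanishes for the localized preparations considered here. Gestsson and Olaya-Castro [12] quantify how excitonic coherence changes transfer rates. Comparing monitored with unmonitored motion is also the subject of Zeno and anti-Zeno theory, which provides the critical damping of a two-level system and spectral criteria for a given system [13]. To our knowledge, no earlier result gives a sharp threshold that fixes the direction of interference for all networks and all history lengths.

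Our main result, Theorem 2, is such a threshold. Theorem 3 is its counterpart for the efficiency, and Theorem 1 removes the exponential cost in $N$ of evaluating $C$. All results are analytical.

Section II fixes the formalism and Section III treats the measure $C$. Section IV proves the recoil threshold, Section V turns to the efficiency, and Section VI evaluates the thresholds for the FMO trimer. Section VII concludes.

## II. Decoherent histories

Consider a system with orthonormal basis $|1\rangle,\dots,|d\rangle$, prepared in $|i\rangle$. A history $\mathbf j=(j_1,\dots,j_N)$ specifies a basis state at each of the times $\Delta t,\dots,N\Delta t$. If each step is a quantum channel $\Lambda$, the decoherence matrix [2,3] is

$$\mathcal D^i_N(\mathbf j,\mathbf k)=\delta_{j_Nk_N}\prod_{\ell=1}^N\langle j_\ell|\Lambda\big(|j_{\ell-1}\rangle\langle k_{\ell-1}|\big)|k_\ell\rangle,\qquad j_0=k_0=i. \tag{1}$$

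Its diagonal entries, the weights, are the path probabilities of a Markov chain with transition matrix $T_{ji}=\langle j|\Lambda(|i\rangle\langle i|)|j\rangle$. We write $T_t$ for this matrix when $\Lambda=e^{\mathcal Lt}$. The interference among histories from $i$ to $j$ is the probability of reaching $j$ minus the total weight of those histories. It is the $(j,i)$ entry of

$$\mathcal I^{(N)}=T_{N\Delta t}-T_{\Delta t}^{\,N}. \tag{2}$$

If no population is lost, each column of $\mathcal I^{(N)}$ sums to zero. A positive diagonal entry then means *recoil*: interference favors the entry site at the expense of the rest of the network.

We regard Hermitian matrices as a real vector space with inner product $\langle X,Y\rangle=\mathrm{Tr}\,XY$ and norm $|X|$. Operator norms are written $\|\cdot\|$. Let $P$ project onto diagonal matrices, which we identify with vectors in $\mathbb R^d$, and let $Q=1-P$. The Haken-Strobl generator is

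$$\mathcal L=\mathcal A-\Gamma Q-\mathcal K,\qquad \mathcal A\rho=-i[H,\rho],\qquad \mathcal K\rho=\tfrac12\{\mathrm{diag}(\kappa+\mu),\rho\}. \tag{3}$$

Here $\kappa_j\ge0$ and $\mu_j\ge0$ are trapping and loss rates. The Hamiltonian is real, symmetric and not diagonal, with spectral width $\Omega=E_{\max}-E_{\min}$ ($\hbar=1$).

Let $J$ denote complex conjugation. It commutes with $Q$ and $\mathcal K$, and

$$\mathcal A^T=-\mathcal A=J\mathcal AJ,\quad \|\mathcal A\|=\Omega,\quad P\mathcal AP=0,\quad JP=P,\quad \mathcal L^T=J\mathcal LJ. \tag{4}$$

Hence $T_t=Pe^{\mathcal Lt}P$ is symmetric. Put $R_t=Qe^{\mathcal Lt}P$. Inserting $P+Q$ between two propagators gives

$$T_{s+t}-T_sT_t=R_s^TJR_t. \tag{5}$$

Split the coherences generated from populations $v$ as $R_{\Delta t}v=x+y$, with $x$ real and $y$ purely imaginary. Then

$$v^T\mathcal I^{(2)}v=|x|^2-|y|^2. \tag{6}$$

Thus real coherences produce recoil. Imaginary coherences, which carry the currents, produce forward interference.

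## III. The coherence measure $C$

The measure of AGL is $C=A_N/h^{(c)}_N$. Here $h^{(c)}_N$ is the Shannon entropy of the weights and $A_N=h_N^{(c)}-S(\mathcal D_N^i)$, with $S$ the von Neumann entropy. In this section $\Lambda$ is an arbitrary channel, and sinks count as basis states.

Let $\pi_\ell$ be the distribution of the Markov chain after $\ell$ steps, and let $\mathsf h(j)=-\sum_kT_{kj}\ln T_{kj}$. Then $h^{(c)}_N=\sum_{\ell=0}^{N-1}\pi_\ell\cdot\mathsf h$, so only $A_N$ is hard to compute.

View $\mathcal D^i_n$ as a state of $n$ registers, and let $\Sigma^i_n$ be the matrix (1) without the final Kronecker delta. Write $P_m$ for complete dephasing of register $m$, and define

$$F(\rho)=S(P_1\rho)-S(\rho),\qquad b_n(i)=F(\mathcal D_n^i),\qquad a_n(i)=F(\Sigma_n^i).$$

We approximate $A_N$ using histories of at most $n$ steps:

$$A_N^{(n)}=\sum_{\ell=0}^{N-1}\pi_\ell\cdot b_{\min(n,N-\ell)}.$$

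**Theorem 1.** *For every channel $\Lambda$:*

*i) $A_N=\sum_{\ell=0}^{N-1}\pi_\ell\cdot b_{N-\ell}$, and entrywise $0=b_1\le b_2\le\dots\le a_2\le a_1\le\ln d$.*

*ii) For $1\le n\le N$,*

$$0\le A_N-A_N^{(n)}\le\sum_{\ell=0}^{N-n-1}\pi_\ell\cdot(a_n-b_n)\le\frac Nn\ln d. \tag{7}$$

*iii) If $\Lambda=\theta\Lambda'P+(1-\theta)\Lambda''$ with channels $\Lambda',\Lambda''$ and $0\le\theta\le1$, then*

$$a_n-b_n\le(1-\theta)^{n-1}\ln d. \tag{8}$$

*iv) Such a decomposition exists with $\theta>0$ for every Lindblad evolution that dephases each site at a nonzero rate. For (3) with $\mathcal K=0$ one may take $\theta=\min(1,\Gamma\Delta t)/(7d^4)$, for any $H$.*

The two-sided bounds follow the pattern of Birch's bounds for hidden Markov entropies [14]. The convexity step in iii) adapts an argument of Chen, Kato and Brandão [15] for channels with a component that forgets its input. Our component only has to forget the phases.

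To prove i), note that $F(\rho)$ is the relative entropy $S(\rho\|P_1\rho)$. It is therefore convex, and it does not increase under channels that commute with $P_1$. Let $\mathcal N$ copy the last register, $|j\rangle\mapsto|jj\rangle$, and then apply $\Lambda$ to the copy. We have

$$\Sigma_{n+1}=\mathcal N\Sigma_n,\qquad \mathcal D_n=P_n\Sigma_n,\qquad \mathcal D_n=\mathrm{Tr}_{n+1}\mathcal D_{n+1}.$$

All three maps commute with $P_1$, so $a_{n+1}\le a_n$, $b_n\le a_n$ and $b_n\le b_{n+1}$. The relations $b_1=0$ and $a_1\le\ln d$ are immediate.

Next, (1) gives $P_1\mathcal D_n^i=\bigoplus_jT_{ji}\mathcal D^j_{n-1}$, with $\mathcal D_0^j=1$. Hence

$$S(\mathcal D_n^i)=\mathsf h(i)-b_n(i)+\sum_jT_{ji}S(\mathcal D_{n-1}^j). \tag{9}$$

Iterating (9) gives the formula for $A_N$.

For ii), the first two inequalities follow from $b_n\le b_m\le a_n$ for $m\ge n$. Equation (9) also holds with $\Sigma,a$ in place of $\mathcal D,b$. Setting $g_n=a_n-b_n$, which is nonincreasing in $n$, we obtain

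$$\sum_{\ell=0}^{n-1}\pi_\ell\cdot g_n\le\sum_{\ell=0}^{n-1}\pi_\ell\cdot g_{n-\ell}=S(P_n\Sigma_n^i)-S(\Sigma_n^i)\le\ln d.$$

The last step holds because $P_n$ is a mixture of $d$ unitaries. Averaging over $i$ extends this bound to any $n$ consecutive values of $\ell$. The sum in (7) is covered by at most $N/n$ such blocks.

For iii), dephasing the copy is equivalent to dephasing the register before copying it. Thus $\Sigma_{n+1}=\theta\mathcal N'\mathcal D_n+(1-\theta)\mathcal N''\Sigma_n$, where $\mathcal N'$ and $\mathcal N''$ are built from $\Lambda'$ and $\Lambda''$. Convexity and monotonicity give $a_{n+1}\le\theta b_n+(1-\theta)a_n$. Subtracting $b_{n+1}\ge b_n$ gives $g_{n+1}\le(1-\theta)g_n$.

For iv), expand $e^{\mathcal Lt}$ in quantum jumps. Every term is completely positive, so in the completely positive order $e^{\mathcal Lt}$ dominates the terms with a single dephasing jump,

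$$\rho\mapsto\sum_j\Gamma_j\int_0^tK_j(s)\rho K_j(s)^\dagger ds,\qquad K_j(s)=e^{-iH_{\rm eff}(t-s)}|j\rangle\langle j|e^{-iH_{\rm eff}s}.$$

Here $\Gamma_j>0$ are the dephasing rates and $H_{\rm eff}$ is the no-jump Hamiltonian. An incoherently fed sink can be given a dephasing rate without changing (1).

A vector orthogonal to the range of the Choi matrix of the $j$th integral is orthogonal to every $K_j(s)$, by continuity. So $K_j(0)$ lies in that range, and the integral dominates a positive multiple of $\rho\mapsto K_j(0)\rho K_j(0)^\dagger$. This gives $\theta>0$, with $\Lambda'$ the channel that measures $j$ and prepares the normalized state $e^{-iH_{\rm eff}t}|j\rangle$.

For the explicit value we use the following inequality [16]. If $f$ is a linear combination of $m$ exponentials $e^{i\omega s}$ with real $\omega$, then

$$|f(0)|^2\le\frac{\pi^2m^2}{4t}\int_0^t|f(s)|^2ds.$$

When $H_{\rm eff}=H-i\Gamma/2$, it applies to $f(s)=\mathrm{Tr}[Z^\dagger K_j(s)]$ for every matrix $Z$, with $m\le d^2$. It therefore compares the Choi matrices, and gives $\theta=4\Gamma te^{-\Gamma t}/(\pi^2d^4)$ for $e^{\mathcal Lt}$. Take $t=\min(\Delta t,1/\Gamma)$, compose with $e^{\mathcal L(\Delta t-t)}$, and use $e\pi^2<28$. ∎

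By (7) and (8), a window $n=1+\lceil\theta^{-1}\ln(N\ln d/\epsilon)\rceil$ determines $A_N$ to within $\epsilon$. The cost is $O(d^{3n+1}+Nd^2)$ arithmetic operations, which is polynomial in $N/\epsilon$ for a fixed dynamics. The guaranteed degree can be large, but the middle term of (7) certifies the actual error of any window without reference to $\theta$.

Infinitely long histories also become accessible. If $\pi_\ell\to\pi$ and $\pi\cdot\mathsf h>0$, then i) shows that $C$ converges, and for every $n$

$$\frac{\pi\cdot b_n}{\pi\cdot\mathsf h}\le\lim_{N\to\infty}C\le\frac{\pi\cdot a_n}{\pi\cdot\mathsf h}.$$

## IV. Recoil avoidance in arbitrary networks

The measure $C$ gives the amount of interference. We now determine its direction, for a network without decay ($\mathcal K=0$). Let $s_1\ge s_2\ge\dots$ denote singular values, and define

$$\mathcal E(p)=\sum_{j\ne k}H_{jk}^2(p_j-p_k)^2,\qquad \alpha_t=\frac{1-e^{-\Gamma t}}{\Gamma}.$$

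**Theorem 2.** *Let $\Gamma\ge2\Omega$. Then $T_t$ is positive definite for all $t\ge0$, and:*

*i) For all $s,t\ge0$, $\;T_{s+t}=T_sM_{s,t}T_t$ with $\|M_{s,t}\|\le1$.*

*ii) For all $\Delta t>0$ and $v\in\mathbb R^d$,*

$$\frac{\alpha_{\Delta t}^2}{50}\,\mathcal E(T_{\Delta t}v)\le-v^T\mathcal I^{(2)}v\le4\alpha_{\Delta t}^2\,\mathcal E(T_{\Delta t}v). \tag{10}$$

*iii) For all $N\ge2$, $\Delta t>0$, $m\le d$ and $r>0$,*

$$\prod_{k\le m}s_k(T_{N\Delta t})\le\prod_{k\le m}s_k(T_{\Delta t}^{\,N}),\qquad \mathrm{Tr}\,T_{N\Delta t}^{\,r}<\mathrm{Tr}\,T_{\Delta t}^{\,Nr}. \tag{11}$$

*iv) The constant 2 cannot be lowered, either in ii) or, for any fixed $N\ge2$, in iii).*

The proof starts from a time-local description of the coherences. Choose units with $\Omega=1$, and put $\mathcal B=Q\mathcal AP$ and $\mathcal A_0=Q\mathcal AQ$. Populations $p$ and coherences $c$ obey

$$\dot p=-\mathcal B^Tc,\qquad \dot c=\mathcal Bp+(\mathcal A_0-\Gamma)c. \tag{12}$$

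The operator $\mathcal A_0$ is antisymmetric, and every off-diagonal $c$ satisfies

$$|\mathcal B^Tc|^2+|\mathcal A_0c|^2=|\mathcal Ac|^2\le|c|^2. \tag{13}$$

Define an operator $\Psi_t$ on the coherences and a scalar $u_t$ by the Riccati equations

$$\dot\Psi=1+(\mathcal A_0-\Gamma)\Psi+\Psi\mathcal B\mathcal B^T\Psi,\qquad \dot u=1-\Gamma u+u^2, \tag{14}$$

with $\Psi_0=0$ and $u_0=0$. Since $\Gamma\ge2$, comparison with $\dot u=(1-u)^2$ gives $0<u_t\le t/(1+t)$ for $t>0$. From $u_t=\int_0^te^{-\Gamma(t-s)}(1+u_s^2)\,ds$ we also get $\alpha_t\le u_t\le2\alpha_t$.

The operators in (14) do not commute, so the network does not reduce to independent damped oscillators. The following invariant region takes the place of that reduction.

**Lemma.** *The solution $\Psi_t$ exists for all $t\ge0$, and $\|\Psi_t-\tfrac35u_t\|\le\tfrac25u_t$.*

To prove it, fix a finite time interval and temporarily let $u$ solve $\dot u=1+\varepsilon-\Gamma u+u^2$ with $u_0=0$. Take $0<\varepsilon\le1/6$ small enough that $u\le1$ on the interval. The ratio $\Theta=\Psi/u$ obeys

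$$u\dot\Theta=(1-\Theta)+u\mathcal A_0\Theta+u^2(\Theta\mathcal B\mathcal B^T\Theta-\Theta)-\varepsilon\Theta. \tag{15}$$

As $t\to0$ we have $\Theta\to1/(1+\varepsilon)$, so initially $\|\Theta-\frac35\|<\frac25$.

Suppose that the norm first reaches $\frac25$ at a time $t_*>0$. The singular value decomposition gives unit vectors $z,z'$ such that, at $t_*$,

$$c:=\Theta z=\tfrac35z+\tfrac25z',\qquad c':=\Theta^Tz'=\tfrac35z'+\tfrac25z.$$

The function $\langle z',(\Theta_t-\frac35)z\rangle$ is below $\frac25$ before $t_*$ and equals $\frac25$ at $t_*$. Hence $\langle z',\dot\Theta z\rangle\ge0$ there.

Put $\delta=1-\langle z,z'\rangle=\frac12|z-z'|^2$ and $\beta=\min(|\mathcal A_0c|,|\mathcal A_0c'|)$. Then

$$\langle z',c\rangle=1-\tfrac35\delta,\qquad |c|^2=|c'|^2=1-\tfrac{12}{25}\delta.$$

The first term of (15) contributes $\langle z',z-c\rangle=-\frac25\delta$. For the second, note that $z'-c=\frac35(z'-z)$ and $c'-c=\frac15(z'-z)$. Antisymmetry of $\mathcal A_0$ then gives

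$$\langle z',\mathcal A_0c\rangle=\tfrac35\langle z'-z,\mathcal A_0c\rangle=\tfrac35\langle z'-z,\mathcal A_0c'\rangle\le\tfrac35\sqrt{2\delta}\,\beta.$$

For the third, (13) gives

$$\langle\mathcal B^Tc',\mathcal B^Tc\rangle-\langle z',c\rangle\le|c|^2-\beta^2-\langle z',c\rangle=\tfrac3{25}\delta-\beta^2.$$

Completing the square shows that $\frac35\sqrt{2\delta}\,u\beta-u^2\beta^2\le\frac9{50}\delta$. Adding the four terms and using $u\le1$,

$$u\langle z',\dot\Theta z\rangle\le\Big(-\tfrac25+\tfrac9{50}+\tfrac3{25}\Big)\delta-\varepsilon\Big(1-\tfrac35\delta\Big)=-\varepsilon-\Big(\tfrac1{10}-\tfrac35\varepsilon\Big)\delta<0.$$

This is a contradiction. So $\Theta$ stays in the ball, which also excludes blow-up of $\Psi$. Letting $\varepsilon\to0$ proves the Lemma.

We can now prove i). If $p$ solves $\dot p=-\mathcal B^T\Psi\mathcal Bp$, then (14) shows that $p$ and $c=\Psi\mathcal Bp$ solve (12) with $c(0)=0$. By uniqueness,

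$$\dot T_t=-\mathcal B^T\Psi_t\mathcal B\,T_t,\qquad R_t=\Psi_t\mathcal BT_t.$$

The first equation shows that $T_t$ is invertible. Since it is also symmetric and continuous with $T_0=1$, it is positive definite. Inserting the second equation in (5) and using $J\mathcal B=-\mathcal B$ gives $T_{s+t}=T_sM_{s,t}T_t$, with

$$M_{s,t}=1-\mathcal B^T\Psi_s^T(J\Psi_tJ)\mathcal B. \tag{16}$$

By the Lemma we can write $\Psi_s=u_sX$ and $J\Psi_tJ=u_tY$, where $X=(3+2U)/5$, $Y=(3+2W)/5$ and $\|U\|,\|W\|\le1$. Multiplying out verifies the identity

$$1-X^TY=\frac1{25}\begin{pmatrix}2&U^T\end{pmatrix}\begin{pmatrix}4&-3\\-3&-4\end{pmatrix}\begin{pmatrix}2\\W\end{pmatrix}.$$

The three factors have norms at most $\sqrt5$, $5$ and $\sqrt5$, so $\|1-X^TY\|\le1$. As $0\le u_su_t\le1$, convexity of the norm shows that $Z=1-u_su_tX^TY$ is also a contraction. Finally,

$$M_{s,t}=(1-\mathcal B^T\mathcal B)+\mathcal B^TZ\mathcal B$$

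is the compression of $1\oplus Z$ by the isometry $p\mapsto\big((1-\mathcal B^T\mathcal B)^{1/2}p,\;\mathcal Bp\big)$. Hence $\|M_{s,t}\|\le1$.

For ii), take $s=t=\Delta t$ and $w=\mathcal BT_tv$, so that $|w|^2=\mathcal E(T_tv)$. By (16), $-v^T\mathcal I^{(2)}v=u_t^2\langle Xw,Yw\rangle$. This is at most $u_t^2|w|^2$. For the lower bound, put $f=Uw+Ww$. Then

$$25\langle Xw,Yw\rangle=|3w+f|^2+|f|^2-2|Uw|^2-2|Ww|^2\ge\Big(\tfrac92-4\Big)|w|^2.$$

Together with $\alpha_t\le u_t\le2\alpha_t$, this gives (10).

For iii), iterating i) expresses $T_{N\Delta t}$ as a product of $N$ factors $T_{\Delta t}$ separated by contractions. Horn's inequality [17], $\prod_{k\le m}s_k(AB)\le\prod_{k\le m}s_k(A)s_k(B)$, gives the first part of (11).

One of these contractions is $M_{\Delta t,\Delta t}=T_{\Delta t}^{-1}T_{2\Delta t}T_{\Delta t}^{-1}$. It is positive definite, and it differs from the identity by ii). Its determinant is thus less than one, so the inequality is strict for $m=d$. Now set $\xi_k=r\ln s_k(T_{N\Delta t})$ and $\zeta_k=r\ln s_k(T_{\Delta t}^N)$. All partial sums of $\zeta_k-\xi_k$ are nonnegative, and the full sum is positive. Convexity and summation by parts give

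$$\sum_k(e^{\zeta_k}-e^{\xi_k})\ge\sum_ke^{\xi_k}(\zeta_k-\xi_k)\ge e^{\xi_d}\sum_k(\zeta_k-\xi_k)>0.$$

For iv), consider a dimer with coupling $V>0$ and detuning $E$, prepared on site 1. With a suitable choice of signs, its Bloch components obey

$$\dot z=-2Vy,\qquad\dot y=2Vz-Ex-\Gamma y,\qquad\dot x=Ey-\Gamma x.$$

For $E=0$ and $\Gamma=2\Omega\cos\phi$ with $0<\phi<\pi/2$, the solution is

$$z(t)=e^{-\Gamma t/2}\,\frac{\sin(\omega t+\phi)}{\sin\phi},\qquad\omega=\Omega\sin\phi.$$

The singular values of $T_t$ are $1$ and $|z(t)|$. Choose $\omega\Delta t=\pi-\phi$. Then $z(\Delta t)=0$, whereas $z(N\Delta t)\ne0$ if $(N-1)\phi<\pi$. So the first part of (11) fails for $\Gamma$ just below $2\Omega$.

In this solution $y$ changes sign, and it still does so for small $E\neq0$ at the same ratio $\Gamma/\Omega$. Let $\Delta t$ be its first positive zero. Then $x(\Delta t)=E\int_0^{\Delta t}e^{-\Gamma(\Delta t-s)}y(s)\,ds\ne0$, and (6) gives $\mathcal I^{(2)}_{11}>0$. Thus ii) fails for every ratio $0<\Gamma/\Omega<2$. ∎

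For $N=2$, the theorem says that no entry site shows recoil. More generally, let the exciton start in the uniform mixture over any set of donor sites. Taking $v$ to be the indicator of that set shows that the total interference on the remaining sites is nonnegative.

For general $N$, the case $r=1$ of (11) reads

$$\sum_i\mathcal I^{(N)}_{ii}<0,\qquad\text{equivalently}\qquad\sum_{i\ne j}\mathcal I^{(N)}_{ji}>0.$$

The case $r=2$ says that the inverse participation ratio, averaged over the entry site, is strictly smaller with interference than without it.

Forward interference survives at every finite $\Gamma\ge2\Omega$. By (10), at fixed $\Delta t$ it falls as $\Gamma^{-2}$ for large $\Gamma$. In particular, the decoherence of histories for $\Gamma\Delta t\gg1$, described in [3] as complete, is only algebraic in $\Gamma$.

## V. Transport efficiency

We now restore $\mathcal K$. Assume that the network is connected, $\Gamma>0$ and $\kappa\neq0$. Then $e^{\mathcal Lt}$ decays. Indeed, $\mathcal L$ is dissipative, and an eigenvector with imaginary or zero eigenvalue must be annihilated by $Q$ and $\mathcal K$. It is then diagonal and commutes with $H$, so it is a multiple of the identity, and $\kappa\ne0$ forces it to vanish.

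The entry $G_{ji}$ of $G=-P\mathcal L^{-1}P$ is the mean time spent on site $j$ by an exciton that starts on site $i$. For initial populations $q$, the efficiency is

$$\eta=\kappa^TGq=1-\mu^TGq.$$

Since $\eta$ involves all times, we draw the projection times from a Poisson process of rate $\nu$ instead of fixing their number. Summing the weights of the histories inserts $P$ at these times. Averaging over the times then replaces $\mathcal L$ by $\mathcal L+\nu(P-1)=\mathcal L-\nu Q$. The interference contribution to the efficiency is therefore exactly

$$I_\nu=\eta(\Gamma)-\eta(\Gamma+\nu). \tag{17}$$

It follows that, for any $q$, the smallest global maximizer of $\eta$, when there is one, is the smallest $\Gamma$ at which $I_\nu\ge0$ for all $\nu$. In this sense the optimum is the point where negative interference disappears, as AGL proposed.

To locate this point, write the time-integrated state as $\sigma=-\mathcal L^{-1}q=p+x+y$, with diagonal, real off-diagonal and imaginary parts. We call the input *matched* if $q=\mu/\bar\mu$, where $\bar\mu=\sum_j\mu_j>0$. This covers uniform excitation with uniform recombination. It also covers entry through one site from which the exciton can be lost again, with traps placed anywhere.

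**Theorem 3.** *i) For every $q\in\mathbb R^d$,*

$$q^T(\partial_\Gamma G)\,q=|y|^2-|x|^2,\qquad |x|\le\frac\Omega\Gamma|y|. \tag{18}$$

*ii) For matched input, with $\kappa$ not proportional to $\mu$, the efficiency is strictly decreasing on $\Gamma\ge\Omega$. Thus $I_\nu>0$ there for all $\nu>0$. Every stationary point of $\eta$ satisfies $\Gamma\le\Omega$ and $|x|=|y|$.*

*iii) For matched input and all $\Gamma>0$,*

$$\Gamma\,|\partial_\Gamma\eta|\le\eta(1-\eta). \tag{19}$$

*The constants in ii) and iii) are optimal.*

For i), we have $\partial_\Gamma G=-P\mathcal L^{-1}Q\mathcal L^{-1}P$. By (4), its quadratic form is $-\langle J\sigma,Q\sigma\rangle=|y|^2-|x|^2$. Since $\mathcal A$ exchanges real and imaginary matrices, the real off-diagonal part of $\mathcal L\sigma=-q$ is

$$(\Gamma+\mathcal K)x=Q\mathcal Ay.$$

As $\mathcal K\ge0$, this gives $\Gamma|x|\le\Omega|y|$.

For ii), matching gives $\eta=1-\bar\mu\,q^TGq$, and hence

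$$\partial_\Gamma\eta=\bar\mu\,(|x|^2-|y|^2)\le-\bar\mu\Big(1-\frac{\Omega^2}{\Gamma^2}\Big)|y|^2. \tag{20}$$

It remains to exclude $y=0$. In that case $x=0$, and the imaginary part of $\mathcal L\sigma=-q$ gives $\mathcal Ap=0$, so $p$ is uniform. The diagonal part, $(\kappa_j+\mu_j)p_j=\mu_j/\bar\mu$, would then make $\kappa$ proportional to $\mu$.

For iii), antisymmetry of $\mathcal A$ gives

$$1-\eta=\bar\mu\langle\sigma,-\mathcal L\sigma\rangle\ge\bar\mu\Gamma(|x|^2+|y|^2)+\bar\mu\sum_j\mu_jp_j^2.$$

The first term on the right is at least $\Gamma|\partial_\Gamma\eta|$ by (20). The second is at least $(\mu^Tp)^2=(1-\eta)^2$ by the Cauchy-Schwarz inequality. This proves (19).

Sharpness follows from the standard dimer solution [6]. With loss rate $\mu$ on the entry site and trapping rate $\kappa$ on the other,

$$\frac{\eta}{1-\eta}=\frac{1}{\mu\,(k^{-1}+\kappa^{-1})},\qquad k=\frac{2V^2\Gamma'}{\Gamma'^2+E^2},\qquad\Gamma'=\Gamma+\frac{\kappa+\mu}2.$$

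The optimum is at $\Gamma'=|E|$, so $\Gamma/\Omega\to1$ as $V,\kappa,\mu\to0$. For large $\Gamma$ the odds $\eta/(1-\eta)$ fall as $1/\Gamma$, which saturates (19) asymptotically. ∎

Theorem 3 gives a quantitative form to the Goldilocks principle for matched input. However many optima a network has, none lies above its spectral width. Each is broad, since changing $\Gamma$ by a factor $f>1$ changes the odds of trapping by at most that factor. At an optimum the recoil term $|x|^2$ is still present and exactly equals the forward term $|y|^2$.

Without recombination, which is the setting of [3], part i) still applies. Increasing $\Gamma$ beyond $\Omega$ cannot shorten the time $G_{ii}$ spent on any entry site. Nor can it shorten the mean trapping time $d^{-1}\sum_{ij}G_{ji}$ of a uniformly excited network.

Some condition on the input is necessary in ii). An exciton that starts on the only trapping site $e$ has $\eta=\kappa_eG_{ee}$, which by i) is nondecreasing for $\Gamma\ge\Omega$.

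## VI. Trimer

The extreme eigenvalues of the FMO trimer quoted in [3] are $322.85$ and $-6.98\ \mathrm{cm}^{-1}$, so $\Omega\simeq62.1\ \mathrm{ps}^{-1}$. In the master equation of that paper, coherences decay at the rate $\Gamma=2\gamma$.

Theorem 2 therefore applies for $\gamma\ge62.2\ \mathrm{ps}^{-1}$, at every $N$ and $\Delta t$. Theorem 3 places every optimum for matched input at $\gamma\le31.1\ \mathrm{ps}^{-1}$, for all trapping and loss rates.

For comparison, AGL found the best delocalization near $\gamma=16\ \mathrm{ps}^{-1}$. They saw the time-averaged negative interference at the exit site vanish near $10\ \mathrm{ps}^{-1}$. Those values concern particular observables of one network, whereas our thresholds hold for every network with the same spectral width.

## VII. Conclusions

Recoil avoidance is a general property of dephased networks, and its threshold does not depend on their size or geometry. For $\Gamma\ge2\Omega$, interference favors delocalization for histories of every length. With traps and matched input, it raises the efficiency once $\Gamma\ge\Omega$. Both constants are optimal. The mechanism is visible in (6) and (18): recoil comes from real coherences, which are generated only through the imaginary ones and are therefore suppressed more strongly. In addition, the coherence measure $C$ can be evaluated for arbitrarily long histories from short ones, with rigorous error bounds.

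These results have definite limits. Theorem 2 assumes uniform dephasing and no trap. For $N>2$ it controls averages over the entry site, and for $d>2$ it does not fix the sign of the interference at an individual exit site. The bound on the optimal rate requires matched input, and all three theorems assume Markovian dynamics. Whether comparable thresholds hold for baths with memory remains open.
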